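\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\hY}{\widehat{Y}}

\title{On Short Proofs for $q$-Convolution\\ and Variants of $q$-Hypergeometric Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arai and Takemura proved that the Jackson integral attached to the $q$-convolution converges and solves the convoluted system under two growth conditions. We give a short proof of their theorem, in which no truncated sum or boundary term appears. We also derive their explicit solutions to the variants of the $q$-hypergeometric equation, of degree two and of degree three, from a single telescoping identity.
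\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 33D15; 39A13

\section{Introduction}

Euler's integral
\[
\int w^{\alpha-\gamma}(1-w)^{\gamma-\beta-1}(z-w)^{-\alpha}\,{\rm d}w
\]
produces solutions of the hypergeometric differential equation from a solution of a first order equation. The middle convolution of Katz~\cite{Katz}, in the matrix form due to Dettweiler and Reiter~\cite{DR}, extends this construction to Fuchsian systems.

Sakai and Yamaguchi~\cite{SY} found its counterpart for $q$-difference systems. Their integral transformation is a Jackson integral with the kernel
\begin{equation}\label{eq:Pla}
P_\lambda(x,s)=\frac{(q^{\lambda+1}s/x;q)_\infty}{(qs/x;q)_\infty},\qquad (a;q)_\infty=\prod_{j=0}^\infty(1-q^ja),
\end{equation}
and their computation is formal. Sasaki, Takagi and Takemura~\cite{STT} noticed that the sum may be taken over any set $\xi q^{\Zint}$. Arai and Takemura~\cite[Theorem~2.6]{AT} then gave conditions under which the integral converges and solves the convoluted system. They compute the equation of a truncated sum, and they estimate both the sum and its boundary terms. Their later paper~\cite{AT2} follows the same plan, with a second computation for $\xi$ proportional to $x$. Nobukawa~\cite{Nob} obtained the transformed equation in another way, for more general paths. He converts the system into one of $q$-Okubo type and applies two commutation relations, assuming convergence and the vanishing of a boundary term.

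In this paper, we prove the theorem of Arai and Takemura by writing the given system and the convoluted system in parallel forms, \eqref{eq:source} and~\eqref{eq:target} below. Each consists of two relations. The kernel also satisfies two relations, and each of them carries one relation of the first system to the corresponding relation of the second. Convergence reduces to that of an infinite product. The relations for the kernel are those of~\cite{SY}, and the idea of transporting a system relation by relation is present in~\cite{Nob}. What we add is a choice of relations in which every term is one of the integrands already present. This removes the truncation, the partial fraction computation and the passage to a $q$-Okubo system. It also shows that the boundary conditions assumed in~\cite{AT,AT2} are redundant.

The main application in~\cite{AT} is a list of ${}_3\phi_2$ and ${}_4\phi_3$ series which solve the variants of the $q$-hypergeometric equation~\cite{HMST} or their non-homogeneous versions \cite[Theorems~4.5, 4.6, 4.9 and~4.10]{AT}. They are derived there by reducing systems of sizes three and four while keeping track of boundary terms. Fujii and Nobukawa~\cite{FN} obtained closely related solutions by specializing an equation for general integrals of Jordan--Pochhammer type. We prove the four theorems together by telescoping, with a certificate in the sense of Zeilberger~\cite{Z}. The verification amounts to checking four monomials. The closest earlier computation that we know is that of Takemura's kernel function identities~\cite{Tak}, where the poles of the same two rational factors are cancelled.

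Section~\ref{sec:conv} contains the proof of the convergence theorem. Section~\ref{sec:JP} specializes it to the $q$-Jordan--Pochhammer equation, and Section~\ref{sec:var} treats the variants of the $q$-hypergeometric equation. No result of the papers cited above is used in the proofs.

We fix $q\in\Cplx$ with $0<|q|<1$ and a value of $\log q$. Branches of powers are chosen so that $(qx)^\mu=q^\mu x^\mu$. We write $r=q^\lambda$ and $Tf(x)=f(qx)$.

\section{$q$-convolution and convergence}\label{sec:conv}

Let ${\bf B}=(B_\infty;B_1,\dots,B_N)$ be a tuple of $m\times m$ matrices, and let $b_1,\dots,b_N$ be distinct non-zero complex numbers. The system $E_{{\bf B},{\bf b}}$ is
\[
Y(qx)=\biggl(B_\infty+\sum_{i=1}^N\frac{B_i}{1-x/b_i}\biggr)Y(x).
\]
Put $b_0=0$ and $B_0=I_m-B_\infty-B_1-\dots-B_N$.

\begin{Definition}[$q$-convolution~\cite{SY}]
Let $\lambda\in\Cplx$, and number the blocks of a square matrix of size $(N+1)m$ from $0$ to $N$. Let $\widehat F$ be the matrix whose block rows all equal $(B_0,\dots,B_N)$. Set $F_\infty=I-\widehat F$. For $1\le i\le N$, let $F_i$ have the same $i$-th block row as $\widehat F-(1-r)I$, and zeros elsewhere. The tuple ${\bf F}=(F_\infty;F_1,\dots,F_N)$ is the $q$-convolution $c_\lambda({\bf B})$.
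\end{Definition}

We first rewrite the two systems. Set $Y_i(s)=sY(s)/(s-b_i)$, so that $Y_0=Y$. Since $1/(1-s/b_i)=1-s/(s-b_i)$, a solution of $E_{{\bf B},{\bf b}}$ satisfies
\begin{equation}\label{eq:source}
Y_0(qs)=Y_0(s)-\sum_{j=0}^NB_jY_j(s),\qquad s(Y_i-Y_0)=b_iY_i .
\end{equation}
For a vector $\hY$ with blocks $\hY_0,\dots,\hY_N$, the $i$-th block row of $E_{{\bf F},{\bf b}}$, multiplied by $x-b_i$, reads
\[
(x-b_i)T\hY_i=(x-rb_i)\hY_i-x\sum_{j=0}^NB_j\hY_j,\qquad i=0,\dots,N.
\]
Subtracting the row $i=0$ from the others, we see that $E_{{\bf F},{\bf b}}$ is equivalent to
\begin{equation}\label{eq:target}
\hY_0(qx)=\hY_0(x)-\sum_{j=0}^NB_j\hY_j(x),\qquad x(T-1)\bigl(\hY_i-\hY_0\bigr)=b_i(T-r)\hY_i .
\end{equation}

We call $P(x,s)$ a kernel if
\begin{equation}\label{eq:kernel}
P(qx,qs)=P(x,s),\qquad x(T-1)P=s(T-r)P,
\end{equation}
where $T$ acts on $x$. The second relation says that $(x-s)P(qx,s)=(x-rs)P(x,s)$. Hence $P_\lambda$ in equation~\eqref{eq:Pla} is a kernel, and so is $(x/s)^\lambda(x/s;q)_\infty/(x/(rs);q)_\infty$.

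Let $\xi\neq0$ and $\Lambda=\xi q^{\Zint}$. The Jackson integrals to be studied are
\begin{equation}\label{eq:int}
\hY_i(x)=\int_0^{\xi\infty}\frac{P(x,s)}{s-b_i}Y(s)\,{\rm d}_qs=(1-q)\sum_{s\in\Lambda}P(x,s)Y_i(s),\qquad i=0,\dots,N.
\end{equation}
Convergence means convergence at each end of $\Lambda$. As in~\cite{AT}, the terms must be defined, that is, $P(x,s)$ and $Y_i(s)$ are finite on $\Lambda$. We allow $b_i\in\Lambda$ if the singularity of $Y_i$ there is removable, because \eqref{eq:source} then persists by continuity. We also allow $\xi$ to be a constant multiple of $x$, because $\Lambda$ is then the same set for $x$ and for $qx$.

\begin{Theorem}[{cf.~\cite[Theorem~2.6]{AT}, \cite[Theorem~2.1]{SY}}]\label{thm:main}
Let $Y$ be a solution of $E_{{\bf B},{\bf b}}$, and let $P$ be a kernel.
\begin{enumerate}
\item[$(i)$] If the integrals~\eqref{eq:int} converge at $x$ and at $qx$, then $\hY$ satisfies $E_{c_\lambda({\bf B}),{\bf b}}$ at $x$.
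\item[$(ii)$] The integrals converge absolutely at $x$ and at $qx$ if
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\|Y(q^n\xi)\|+\sum_{n\ge1}|r|^n\|Y(q^{-n}\xi)\|<\infty .
\end{equation}
\end{enumerate}
In particular, $\hY$ converges and satisfies $E_{c_\lambda({\bf B}),{\bf b}}$ if, for some $\varepsilon_1,\varepsilon_2>0$,
\begin{enumerate}
\item[$(a)$] $\|Y(s)\|=O(|s|^{\varepsilon_1})$ as $s\to0$ in $\Lambda$, and
\item[$(b)$] $\|Y(s)\|=O(|s^\lambda|\,|s|^{-\varepsilon_2})$ as $s\to\infty$ in $\Lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We show (i). Multiply the first relation in~\eqref{eq:source} by $P(qx,qs)=P(x,s)$ and sum over $s\in\Lambda$. Since $q\Lambda=\Lambda$, this gives the first relation in~\eqref{eq:target}. The second relations in~\eqref{eq:kernel} and~\eqref{eq:source} give
\[
\{x(T-1)P\}\,(Y_i-Y_0)=\{(T-r)P\}\,s(Y_i-Y_0)=b_i\{(T-r)P\}\,Y_i ,
\]
and the sum of this over $\Lambda$ is the second relation in~\eqref{eq:target}.

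We show (ii). Replacing $s$ by $s/q$ multiplies $P(x,s)$ by $(x-rs)/(x-s)$. This factor is $1+O(s)$ as $s\to0$ and $r(1+O(1/s))$ as $s\to\infty$. Thus, for large $n$, each of $P(x,q^n\xi)$ and $r^{-n}P(x,q^{-n}\xi)$ is a constant times a partial product of a convergent product $\prod_j(1+O(q^j))$, and it is bounded. The factor $s/(s-b_i)$ is bounded on $\Lambda\setminus\{b_i\}$. Therefore the tails of~\eqref{eq:int} are dominated by a multiple of~\eqref{eq:sum}, and the same holds at $qx$.

Under (a) and (b), the terms of the two series in~\eqref{eq:sum} are $O(|q|^{n\varepsilon_1})$ and $O(|q|^{n\varepsilon_2})$.
\end{proof}

The last assertion with $P=P_\lambda$ is \cite[Theorem~2.6]{AT}. The bound in (b) is written there as $|s|^{\lambda-\varepsilon_2}$, which is the same for real $\lambda$.

\begin{Remark}
In \cite[Corollary~2.3]{AT} and \cite[Theorem~3.2]{AT2}, the latter being stated for $x^{-\lambda}\hY$, it is assumed besides convergence that $P(x,q^{n-1}\xi)Y(q^n\xi)\to0$ as $n\to\pm\infty$. Part~(i) does not need this assumption. Indeed, that expression is the $n$-th term of the convergent series $\hY_0(qx)/(1-q)$.
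\end{Remark}

\section{$q$-integral representation of solutions to $q$-Jordan--Pochhammer equation}\label{sec:JP}

Let $\alpha_j,\beta_j\neq0$, where the $\alpha_j$ are distinct. The function
\[
Y(s)=s^\mu\prod_{j=1}^N\frac{(\alpha_js;q)_\infty}{(\beta_js;q)_\infty}\qquad\text{satisfies}\qquad
Y(qs)=q^\mu\prod_{j=1}^N\frac{1-\beta_js}{1-\alpha_js}\,Y(s).
\]
This is a system $E_{{\bf B},{\bf b}}$ with $m=1$ and $b_j=1/\alpha_j$. Its $q$-convolution is the $q$-Jordan--Pochhammer equation, which for $N=1$ is a form of the $q$-hypergeometric equation.

\begin{Corollary}[{\cite[Theorems~3.4 and~3.5]{AT}}]
Assume that $\beta_j\xi\notin q^{\Zint}$ for all $j$, that $|q^\mu|<1$, and that $|q^{\lambda-\mu}\alpha_1\cdots\alpha_N/(\beta_1\cdots\beta_N)|<1$. Then the integrals~\eqref{eq:int} converge absolutely and satisfy $E_{c_\lambda({\bf B}),{\bf b}}$.
\end{Corollary}

\begin{proof}
The first assumption makes every $Y_i$ finite on $\Lambda$. The other two are the ratio tests for the two series in~\eqref{eq:sum}.
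\end{proof}

\section{$q$-integral representation of solutions to variants of $q$-hypergeometric equation}\label{sec:var}

\subsection{A common form of the equations}

Let $d\in\{2,3\}$, and let $j$ run from $1$ to $d$. Given parameters $h_j,l_j$ and $t_j\neq0$, set
\begin{gather*}
a_j=q^{l_j-1/2}t_j,\qquad c_j=q^{h_j+1/2}t_j,\qquad h=\sum_jh_j,\qquad l=\sum_jl_j,\\
R(x)=q^{1/2}+q^{-1/2}-x\sum_j\frac{q^{-h_j}+q^{-l_j}}{t_j}.
\end{gather*}
The variant of the $q$-hypergeometric equation of degree $d$~\cite{HMST} is $\mathcal H_dg=0$, where
\begin{align*}
\mathcal H_2={}&\prod_j(x-c_j)\,T^{-1}+q^{k_1+k_2}\prod_j(x-a_j)\,T-(q^{k_1}+q^{k_2})x^2-q^{k_2}\rho R(x),\\
\mathcal H_3={}&\prod_j(x-c_j)\,T^{-1}+q^{2\alpha+1}\prod_j(x-a_j)\,T\\
&-q^\alpha\Bigl\{(q+1)x^3-q^{1/2}\sum_j(q^{h_j}+q^{l_j})t_jx^2+\rho R(x)\Bigr\}.
\end{align*}
The constant $\rho$ and four further constants are defined by the following table.
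\[
\begin{array}{c|ccccc}
d&\rho&\lambda&k&\kappa&\sigma\\ \hline
2&q^{(h+l+k_1-k_2)/2}t_1t_2&(h-l-k_1+k_2+1)/2&k_2&q^{k_1-k_2}&\lambda+k_1-k_2\\
3&-q^{(h+l+1)/2}t_1t_2t_3&(h-l+1)/2&\alpha&q&1
\end{array}
\]
For a polynomial $D(x)=D_0+D_1x+D_2x^2+D_3x^3$, we write
\[
D^{[r]}(x)=r(D_0+D_1x)+D_2x^2+D_3x^3.
\]
Put $A(x)=\kappa\prod_j(x-a_j)$ and $C(x)=\prod_j(x-c_j)$. In both rows of the table we have $rA_0=q^{-1/2}\rho$ and $C_0/r=q^{1/2}\rho$, and
\begin{equation}\label{eq:bal}
C_0=qr^2A_0,\qquad A_3=qC_3,\qquad q^\sigma=\kappa r^{3-d}.
\end{equation}
Since $A_1=-A_0\sum_j1/a_j$ and $C_1=-C_0\sum_j1/c_j$, we also have
\[
\rho R(x)=r(A_0+A_1x)+r^{-1}(C_0+C_1x).
\]
Reading off the coefficients of $x^2$ and $x^3$, we obtain for both degrees
\begin{equation}\label{eq:L}
\mathcal H_d(x^{-k}f)=q^kx^{-k}Lf,\qquad L=\bigl(AT-A^{[r]}\bigr)+\bigl(CT^{-1}-C^{[1/r]}\bigr).
\end{equation}

\subsection{A telescoping identity}

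\begin{Proposition}\label{prop:tel}
Assume that a meromorphic function $\Phi(x,s)$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(qx,s)=\frac{x-rs}{x-s}\Phi(x,s),\qquad \Phi(qx,qs)=\frac{C(qrs)}{r^2A(qs)}\Phi(x,s).
\end{equation}
Then
\[
L\Phi(x,s)=G(x,s)-G(x,qs),\qquad\text{where}\quad G(x,s)=(1-r)\frac{x^2A(s)}{s(x-s)}\Phi(x,s).
\]
\end{Proposition}

\begin{proof}
Every polynomial $D$ of degree at most three satisfies
\begin{equation}\label{eq:D}
D(x)\frac{x-rs}{x-s}-D^{[r]}(x)=\frac{1-r}{s}\biggl\{\frac{x^2D(s)}{x-s}-D_0x+D_3x^2s^2\biggr\}.
\end{equation}
Indeed, for $D=1,x,x^2,x^3$, both sides equal $(1-r)/(x-s)$ times $x,\ x^2,\ x^2s,\ x^3s$, respectively. By~\eqref{eq:Phi},
\[
\Phi(x/q,s)=\frac{x-qs}{x-qrs}\Phi(x,s),\qquad G(x,qs)=(1-r)\frac{x^2C(qrs)}{qr^2s(x-qrs)}\Phi(x,s).
\]
Apply~\eqref{eq:D} with $D=A$, and again with $(D,r,s)$ replaced by $(C,1/r,qrs)$. This gives
\begin{align*}
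\bigl(AT-A^{[r]}\bigr)\Phi&=G(x,s)+(1-r)\Bigl(A_3x^2s-\frac{A_0x}{s}\Bigr)\Phi,\\
\bigl(CT^{-1}-C^{[1/r]}\bigr)\Phi&=-G(x,qs)-(1-r)\Bigl(qC_3x^2s-\frac{C_0x}{qr^2s}\Bigr)\Phi.
\end{align*}
When we add these equations, the last terms cancel by~\eqref{eq:bal}.
\end{proof}

\subsection{Solutions}

It follows from $(z;q)_\infty=(1-z)(qz;q)_\infty$ and~\eqref{eq:bal} that the functions
\begin{align*}
\Phi^{(1)}(x,s)&=s\,\frac{(qrs/x;q)_\infty}{(qs/x;q)_\infty}\prod_j\frac{(qs/a_j;q)_\infty}{(qrs/c_j;q)_\infty},\\
\Phi^{(2)}(x,s)&=x^\lambda s^{-\sigma}\frac{(x/s;q)_\infty}{(x/(rs);q)_\infty}\prod_j\frac{(c_j/(rs);q)_\infty}{(a_j/s;q)_\infty}
\end{align*}
satisfy~\eqref{eq:Phi}. The corresponding functions $G$ are
\begin{align*}
G^{(1)}(x,s)&=(1-r)A_0x\,\frac{(qrs/x;q)_\infty}{(s/x;q)_\infty}\prod_j\frac{(s/a_j;q)_\infty}{(qrs/c_j;q)_\infty},\\
G^{(2)}(x,s)&=-(1-r)\kappa x^{\lambda+2}s^{d-2-\sigma}\frac{(qx/s;q)_\infty}{(x/(rs);q)_\infty}\prod_j\frac{(c_j/(rs);q)_\infty}{(qa_j/s;q)_\infty}.
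\end{align*}
We use the notation $(z_1,\dots,z_p;q)_n=\prod_{i=1}^p\prod_{\nu=0}^{n-1}(1-q^\nu z_i)$. For
\[
\xi\in\{a_1,\dots,a_d,\ x/r\},\qquad \eta\in\{c_1/(qr),\dots,c_d/(qr),\ x/q\},
\]
we define
\begin{align}
f^{(1)}_\xi(x)&=\Phi^{(1)}(x,\xi)\sum_{n=0}^\infty\frac{(q\xi/x,\,qr\xi/c_1,\dots,qr\xi/c_d;q)_n}{(qr\xi/x,\,q\xi/a_1,\dots,q\xi/a_d;q)_n}\,q^n,\label{eq:f1}\\
f^{(2)}_\eta(x)&=\Phi^{(2)}(x,\eta)\sum_{n=0}^\infty\frac{(x/(r\eta),\,a_1/\eta,\dots,a_d/\eta;q)_n}{(x/\eta,\,c_1/(r\eta),\dots,c_d/(r\eta);q)_n}\,q^{\sigma n}.\label{eq:f2}
\end{align}
In each series one lower parameter equals $q$, so that it is a ${}_{d+1}\phi_d$. The first series converges, and the second converges if $|q^\sigma|<1$. The equations below are asserted wherever these expressions have no vanishing denominator at $x/q$, $x$ and $qx$.

\begin{Theorem}[{\cite[Theorems~4.5, 4.6, 4.9 and~4.10]{AT}}]\label{thm:var}\leavevmode
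\begin{enumerate}
\item[$(i)$] For $d=2,3$, the function $g=x^{-k}f^{(1)}_\xi$ satisfies
\[
\mathcal H_dg+(1-q^\lambda)q^kA_0x^{1-k}=0.
\]
Here $q^kA_0=q^{k_1+l-1}t_1t_2$ if $d=2$, and $q^kA_0=-q^{\alpha+l-1/2}t_1t_2t_3$ if $d=3$.
\item[$(ii)$] Let $d=2$ and $|q^{\lambda+k_1-k_2}|<1$. Then $g=x^{-k_2}f^{(2)}_\eta$ satisfies $\mathcal H_2g=0$. This remains true if the factors of $\Phi^{(2)}(x,\eta)$ that do not depend on $x$ are deleted, even where they vanish or have poles.
\item[$(iii)$] For $d=3$, the function $g=q^{-1}x^{-\alpha}f^{(2)}_\eta$ satisfies
\[
\mathcal H_3g+q^\alpha(1-q^\lambda)x^{\lambda-\alpha+2}=0.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The series converge locally uniformly in $x$ and the parameters. By continuity, we may therefore assume that none of $r$, $ra_i/c_j$, $x/a_j$, $x/c_j$ belongs to $q^{\Zint}$. For the second assertion of (ii), we may likewise assume that the deleted factors are finite and non-zero.

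Let $(f,\Phi,G,\Lambda)$ stand for $(f^{(1)}_\xi,\Phi^{(1)},G^{(1)},\xi q^{\Zint})$ or $(f^{(2)}_\eta,\Phi^{(2)},G^{(2)},\eta q^{\Zint})$. By our assumption, no denominator of $\Phi(x,s)$, $\Phi(q^{\pm1}x,s)$ or $G(x,s)$ vanishes for $s\in\Lambda$.

For $n\ge0$, the $n$-th terms of~\eqref{eq:f1} and~\eqref{eq:f2}, including the prefactors, are $\Phi^{(1)}(x,q^n\xi)$ and $\Phi^{(2)}(x,q^{-n}\eta)$. For $n<0$ these values are zero, since their numerators contain $(q^{n+1};q)_\infty$. Hence $f(x)=\sum_{s\in\Lambda}\Phi(x,s)$. The set $\Lambda$ is unchanged by $x\mapsto q^{\pm1}x$, so Proposition~\ref{prop:tel} gives
\[
Lf(x)=\lim_{\Lambda\ni s\to\infty}G(x,s)-\lim_{\Lambda\ni s\to0}G(x,s).
\]

The function $G^{(1)}$ vanishes for large $s\in\Lambda$, for the same reason as $\Phi^{(1)}$, and it tends to $(1-r)A_0x$ as $s\to0$. Thus $Lf^{(1)}_\xi=-(1-r)A_0x$.

Similarly, $G^{(2)}$ vanishes for small $s\in\Lambda$. As $s\to\infty$, its infinite products tend to~$1$. If $d=2$, then $s^{d-2-\sigma}=s^{-\sigma}\to0$ in $\Lambda$, so that $Lf^{(2)}_\eta=0$. If $d=3$, then $s^{d-2-\sigma}=1$, so that $Lf^{(2)}_\eta=-q(1-r)x^{\lambda+2}$. The theorem now follows from~\eqref{eq:L}.
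\end{proof}

To recover the formulas as printed in~\cite{AT}, substitute the values of $a_j$ and $c_j$. For example,
\[
qra_i/c_j=q^{\lambda+l_i-h_j}t_i/t_j,\qquad qa_i/a_j=q^{l_i-l_j+1}t_i/t_j,\qquad qc_j/c_i=q^{h_j-h_i+1}t_j/t_i.
\]
Part (i) is then their Theorem~4.6 for $d=2$ and their Theorem~4.9 for $d=3$. Part (ii), with the constant factors deleted, is their Theorem~4.5, and part (iii) is their Theorem~4.10. In each of these four theorems, the first item is the case $\xi=a_i$ or $\eta=c_i/(qr)$, and the second is the case $\xi=x/r$ or $\eta=x/q$.

\begin{Corollary}
The difference of two functions $g$ in part $(i)$, or of two functions $g$ in part $(iii)$, satisfies $\mathcal H_dg=0$.
\end{Corollary}

\begin{proof}
The non-homogeneous terms do not depend on $\xi$ or $\eta$.
\end{proof}

\section{Concluding remarks}

Both proofs rest on regarding a Jackson integral as a sum over a set $\Lambda$ that is invariant under multiplication by $q$. In Section~\ref{sec:conv}, this makes the shift of the summation variable free of boundary terms. In Section~\ref{sec:var}, it lets the fixed and the moving endpoints be treated together, and the non-homogeneous terms appear as limits of the single function $G$.

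Proposition~\ref{prop:tel} verifies the solutions once the integrands are known. The integrands themselves are taken from~\cite{AT}, where the $q$-middle convolution explains how to find them. We have not discussed the second reduction to degree two in \cite[Section~4.1.2]{AT}, which is not needed for the theorems proved here.

\end{document}
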